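\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\one{\mathbf{1}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{A short proof that Mockenhaupt's restriction theorem is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hambrook and {\L}aba on the sharpness of Mockenhaupt's restriction theorem, by adding up small copies of one Salem measure placed along arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

The Stein-Tomas theorem was extended to fractal measures by Mockenhaupt \cite{M} and Mitsis \cite{Mi}. With the endpoint supplied by Bak and Seeger \cite{BS}, their result reads as follows.

\begin{thm}\label{Mockenhaupt}
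Let $0<\alpha,\beta<n$. Suppose that a positive measure $\mu$ with compact support in $\RR^n$ satisfies
\begin{equation}\label{e-ball}
\mu(B(x,r))\leq C_1r^\alpha\qquad(x\in\RR^n,\ r>0),
\end{equation}
\begin{equation}\label{e-decay}
|\widehat{\mu}(\xi)|\leq C_2(1+|\xi|)^{-\beta/2}\qquad(\xi\in\RR^n).
\end{equation}
If $p\geq (4n-4\alpha+2\beta)/\beta$, then
\begin{equation}\label{e-restr}
\|\widehat{fd\mu}\|_{L^p(\RR^n)}\leq C(p)\|f\|_{L^2(d\mu)}\qquad(f\in L^2(d\mu)).
\end{equation}
\end{thm}

For $n=1$, the critical exponent decreases to $\frac4\alpha-2$ as $\beta$ increases to $\alpha$. Hambrook and {\L}aba \cite{HL} showed that (\ref{e-restr}) can fail for any $p$ below this value. They ran the random Cantor construction of {\L}aba and Pramanik \cite{LP}, inserted an arithmetic progression at every stage, and checked that the Fourier decay survives. The failure of (\ref{e-restr}) then came from counting solutions of linear equations. Chen \cite{chen} refined that construction, and \cite{HL2} carried it to higher dimensions. Deterministic examples, based on Diophantine approximation and covering all admissible pairs $\alpha,\beta$, were later found by Fraser, Hambrook and Ryou \cite{FHR1}, \cite{FHR2} and, on the line, by Li and Liu \cite{LL}.

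Our purpose is to give a simpler proof of the main theorem of \cite{HL}, in the following form. Throughout, dimension means Hausdorff dimension.

\begin{thm}\label{main}
Let $0<\alpha<1$, and let $f_\ell$ be the characteristic function of the interval $[2^{-\ell},2^{1-\ell})$, $\ell\geq1$. There is a probability measure $\mu$, supported on a compact set $E\subset[0,1]$ of dimension $\alpha$, such that
\begin{itemize}
\item the ball condition (\ref{e-ball}) holds with exponent $\alpha$,
\item the decay condition (\ref{e-decay}) holds for each $\beta<\alpha$, with $C_2=C_2(\beta)$,
\item for each $p$ with $1\leq p<\frac4\alpha-2$,
$$
\lim_{\ell\to\infty}\frac{\|\widehat{f_\ell d\mu}\|_{L^p(\RR)}}{\|f_\ell\|_{L^2(d\mu)}}=\infty .
$$
\end{itemize}
\end{thm}

This is slightly more than is stated in \cite{HL}. There $\alpha$ is a ratio of logarithms of integers, $\mu$ depends on $p$, and $f_\ell$ is the characteristic function of a finite union of intervals.

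In the proofs mentioned above, the arithmetic structure is built into the iteration that produces the Fourier decay. We keep the two apart. Start with any measure $\sigma$ that has the first two properties in Theorem \ref{main}. Cut $[2^{-\ell},2^{1-\ell})$ into $2^\ell$ cells of length $4^{-\ell}$, and at the left end of each cell put a copy of $\sigma$ with mass $4^{-\ell}$, shrunk by the factor $4^{-\ell/\alpha}$. The sum of all these copies, over all $\ell$, is $\mu$. It inherits the ball condition by scaling, and the Fourier decay by the triangle inequality. On the other hand, $f_\ell d\mu$ lives very close to a single arithmetic progression, so its Fourier transform is large near the dual progression. No further estimates are needed.

Several ingredients are borrowed. The idea that a structured subset of square-root size can play the part of Knapp's spherical cap is due to Hambrook and {\L}aba \cite{HL}. Testing on the dual progression is the usual Knapp argument, used for this problem in \cite{FHR1}, \cite{FHR2}. The existence of $\sigma$ goes back to Salem \cite{salem}, with the ball condition checked in \cite{M}. To keep the paper self-contained, we include a quick construction of $\sigma$. It uses the dyadic Cantor sets of Shmerkin and Suomala \cite{SS2}, a telescoping argument as in \cite{LP} and \cite[Theorem 14.1]{SS1}, and a classical bound of Salem and Zygmund \cite{SZ}, which we also prove. What we have not found in the literature is the passage from $\sigma$ to $\mu$.

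The $L^q$ version of the theorem \cite[Theorem 3]{HL} comes at no extra cost.

\begin{thm}\label{main-q}
Let $\mu$ and $f_\ell$ be as constructed for Theorem \ref{main}. If $1\leq p,q<\infty$ and
\begin{equation}\label{e-pq}
\frac{2-\alpha}{\alpha p}>\frac{q-1}{q},
\end{equation}
then $\|\widehat{f_\ell d\mu}\|_{L^p(\RR)}/\|f_\ell\|_{L^q(d\mu)}\to\infty$ as $\ell\to\infty$.
\end{thm}

\section{The construction of the measure}

Fix $\alpha\in(0,1)$. We write $e(x)=e^{-2\pi ix}$ and $\widehat{\nu}(\xi)=\int e(x\xi)\,d\nu(x)$. The Lebesgue measure of a set $I\subset\RR$ is $|I|$, and the cardinality of a finite set $A$ is $\#A$. Constants may depend on $\alpha$.

Our building block is provided by the next lemma, whose proof is at the end of this section.

\begin{lemma}\label{seed}
There is a probability measure $\sigma$, supported on a compact set $K\subset[0,1]$ of dimension at most $\alpha$, such that
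\begin{equation}\label{s-ball}
\sigma(I)\leq 4|I|^\alpha\qquad\text{for every interval }I,
\end{equation}
\begin{equation}\label{s-decay}
|\widehat{\sigma}(\xi)|\leq C(\beta)|\xi|^{-\beta/2}\qquad(\xi\neq0,\ 0<\beta<\alpha).
\end{equation}
\end{lemma}

For $\ell\geq1$, put
$$
P_\ell=[2^{-\ell},2^{1-\ell})\cap4^{-\ell}\ZZ,\qquad \delta_\ell=4^{-\ell/\alpha}.
$$
Then $\#P_\ell=2^\ell$ and $\delta_\ell<4^{-\ell}$. The intervals $[a,a+4^{-\ell})$, with $\ell\geq1$ and $a\in P_\ell$, form a partition of $(0,1)$; we call them \emph{cells}. Let $\sigma_{\ell,a}$ be the image of $\sigma$ under the map $y\mapsto a+\delta_\ell y$. It is supported on $a+\delta_\ell K$, a subset of the cell $[a,a+4^{-\ell})$. Define
$$
\nu_\ell=4^{-\ell}\sum_{a\in P_\ell}\sigma_{\ell,a},\qquad
\mu=\sum_{\ell=1}^\infty\nu_\ell,\qquad
E=\{0\}\cup\bigcup_{\ell=1}^\infty(P_\ell+\delta_\ell K).
$$
The $\mu$-measure of each cell equals its length, so $\mu$ is a probability measure. It is supported on $E$, which is compact because the compact sets $P_\ell+\delta_\ell K$ shrink to $0$.

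\begin{prop}\label{prop-mu}
The measure $\mu$ satisfies (\ref{e-ball}) with exponent $\alpha$ and (\ref{e-decay}) for all $\beta<\alpha$, and $E$ has dimension $\alpha$.
\end{prop}

\begin{proof}
Let $I$ be an interval with $|I|\leq1$. The cells contained in $I$ have total mass at most $|I|\leq|I|^\alpha$. Any other cell that meets $I$ contains an endpoint of $I$, so there are at most two of them. By (\ref{s-ball}), such a cell $[a,a+4^{-\ell})$ contributes
$$
4^{-\ell}\sigma_{\ell,a}(I)\leq 4^{-\ell}\cdot4\,(|I|/\delta_\ell)^\alpha=4|I|^\alpha
$$
to $\mu(I)$. Hence $\mu(I)\leq9|I|^\alpha$. This is trivially true for $|I|>1$ as well, and (\ref{e-ball}) follows.

Next, let $0<\beta<\alpha$ and $\xi\neq0$. Since $|\widehat{\sigma_{\ell,a}}(\xi)|=|\widehat{\sigma}(\delta_\ell\xi)|$, the triangle inequality and (\ref{s-decay}) give
$$
|\widehat{\mu}(\xi)|\leq\sum_{\ell=1}^\infty2^{-\ell}|\widehat{\sigma}(\delta_\ell\xi)|
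\leq C(\beta)|\xi|^{-\beta/2}\sum_{\ell=1}^\infty2^{-\ell(1-\beta/\alpha)}.
$$
The last series converges. Together with $|\widehat\mu|\leq1$, this proves (\ref{e-decay}).

Finally, $E$ is the union of a point and countably many similar copies of $K$, so its dimension is at most $\alpha$. The reverse inequality follows from (\ref{e-ball}) and the mass distribution principle.
\end{proof}

We now turn to Lemma \ref{seed}. The only probabilistic input is Hoeffding's inequality \cite{H}: if $c_1,\dots,c_n\in[-1,1]$ and $\epsilon_1,\dots,\epsilon_n$ are independent and uniform on $\{-1,1\}$, then
$$
\mathbb{P}\Big(\Big|\sum_{i=1}^n\epsilon_ic_i\Big|\geq\lambda\Big)\leq2e^{-\lambda^2/(2n)}\qquad(\lambda>0).
$$

\begin{lemma}[cf. \cite{SZ}]\label{signs}
Let $j\geq0$, and let $A\subset\{0,1,\dots,2^j-1\}$ have $n\geq1$ elements. There are signs $\epsilon_a=\pm1$ for which $S(\theta)=\sum_{a\in A}\epsilon_ae(a\theta)$ satisfies
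$$
|S(\theta)|\leq8\sqrt{(j+1)n}\qquad(\theta\in\RR).
$$
\end{lemma}

\begin{proof}
Choose the signs at random, and let $\lambda=4\sqrt{(j+1)n}$. For fixed $\theta$, Hoeffding's inequality, applied to the real and imaginary parts at level $\lambda/\sqrt2$, gives
$$
\mathbb{P}(|S(\theta)|\geq\lambda)\leq4e^{-4(j+1)}<4^{-j}.
$$
As $S$ has period $1$, some choice of signs makes $|S|<\lambda$ on all of $4^{-j}\ZZ$. Every real number is within $4^{-j}/2$ of this set, and $|S'|\leq2\pi4^j$. Thus $|S|\leq\lambda+\pi\leq2\lambda$ everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{seed}]
Let $n_j=2^{\lceil\alpha j\rceil}$, so that $n_{j+1}$ is either $n_j$ or $2n_j$. Starting from $K_0=[0,1]$, we construct nested sets
$$
K_j=\bigcup_{a\in A_j}[a2^{-j},(a+1)2^{-j}],\qquad A_j\subset\{0,1,\dots,2^j-1\},\quad\#A_j=n_j.
$$
If $n_{j+1}=2n_j$, keep both halves of each interval of $K_j$. If $n_{j+1}=n_j$, take the signs given by Lemma \ref{signs} for $A_j$, and keep the left half of the interval indexed by $a$ when $\epsilon_a=1$ and its right half when $\epsilon_a=-1$. Let $\sigma_j$ be normalized Lebesgue measure on $K_j$.

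For $k\geq j$, the measure $\sigma_k$ gives mass $1/n_j$ to each of the $n_j$ intervals of $K_j$. The distribution functions of $\sigma_k$ and $\sigma_j$ therefore differ by at most $1/n_j$, so these continuous functions converge uniformly. Hence $\sigma_j$ converges weakly to a probability measure $\sigma$ on $K=\bigcap_jK_j$, which has no atoms and also gives mass $1/n_j$ to each interval of $K_j$.

For every $j$, the set $K$ is covered by $n_j\leq2^{\alpha j+1}$ intervals of length $2^{-j}$, so its dimension is at most $\alpha$. An interval $I$ with $2^{-j-1}<|I|\leq2^{-j}$ is covered by two closed dyadic intervals of length $2^{-j}$, so $\sigma(I)\leq2/n_j\leq4|I|^\alpha$. This gives (\ref{s-ball}), the case $|I|>1$ being trivial.

To prove (\ref{s-decay}), let $h=\one_{[0,1/2)}-\one_{[1/2,1)}$. Direct integration shows that $|\widehat{h}(\xi)|$ and $|\widehat{\sigma_0}(\xi)|$ are both at most $\min(1,|\xi|^{-1})\leq|\xi|^{-\beta/2}$. If $n_{j+1}=2n_j$, then $\sigma_{j+1}=\sigma_j$. Otherwise $\sigma_{j+1}-\sigma_j$ has density $n_j^{-1}\sum_{a\in A_j}\epsilon_a2^jh(2^jx-a)$, and Lemma \ref{signs} yields
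\begin{align*}
|\widehat{\sigma_{j+1}}(\xi)-\widehat{\sigma_j}(\xi)|
&=n_j^{-1}\,|\widehat{h}(2^{-j}\xi)|\,\Big|\sum_{a\in A_j}\epsilon_ae(a2^{-j}\xi)\Big|\\
&\leq8\sqrt{j+1}\;2^{-j(\alpha-\beta)/2}\,|\xi|^{-\beta/2}.
\end{align*}
For $\beta<\alpha$ this is summable in $j$. Since $\widehat{\sigma_j}\to\widehat{\sigma}$ pointwise, (\ref{s-decay}) follows.
\end{proof}

\section{The estimates on the test functions}

By construction, $f_\ell d\mu=d\nu_\ell$, and $\nu_\ell$ has mass $2^{-\ell}$. In particular,
\begin{equation}\label{e-Lq}
\|f_\ell\|_{L^q(d\mu)}=2^{-\ell/q}\qquad(1\leq q<\infty).
\end{equation}
We compare this with the following lower bound, whose left side is allowed to be infinite.

\begin{prop}\label{prop-p}
For all $\ell\geq1$ and $1\leq p<\infty$,
$$
\|\widehat{f_\ell d\mu}\|_{L^p(\RR)}\geq\frac{1}{576}\,2^{\ell\left(\frac{2-\alpha}{\alpha p}-1\right)}.
$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main-q}, assuming Proposition \ref{prop-p}]
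Proposition \ref{prop-mu} gives the required properties of $\mu$ and $E$. By Proposition \ref{prop-p} and (\ref{e-Lq}),
$$
\frac{\|\widehat{f_\ell d\mu}\|_{L^p(\RR)}}{\|f_\ell\|_{L^q(d\mu)}}
\geq\frac1{576}\,2^{\ell\left(\frac{2-\alpha}{\alpha p}-\frac{q-1}{q}\right)},
$$
which tends to infinity under (\ref{e-pq}). For $q=2$, condition (\ref{e-pq}) says that $p<\frac4\alpha-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-p}]
Consider the set of frequencies
$$
\Omega=\Big\{u+\eta:\ u\in4^\ell\ZZ,\ \ 0\leq u\leq\frac1{12\delta_\ell},\ \ 0\leq\eta\leq\frac{2^\ell}{24}\Big\}.
$$
It consists of at least $4^{-\ell}/(12\delta_\ell)$ disjoint intervals of length $2^\ell/24$, so
$$
|\Omega|\geq\frac{2^{-\ell}}{288\,\delta_\ell}=\frac1{288}\,2^{\ell(2-\alpha)/\alpha}.
$$
Let $\xi=u+\eta\in\Omega$, and let $x$ be in the support of $\nu_\ell$. Then $0<x<2^{1-\ell}$, and $x=a+y$ with $a\in4^{-\ell}\ZZ$ and $0\leq y\leq\delta_\ell$. In the identity
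$$
x\xi=au+yu+x\eta,
$$
the first term on the right is an integer and the other two lie in $[0,\frac1{12}]$. Therefore $\cos(2\pi x\xi)\geq\frac12$, and
$$
|\widehat{f_\ell d\mu}(\xi)|\geq\int\cos(2\pi x\xi)\,d\nu_\ell(x)\geq2^{-\ell-1}\qquad(\xi\in\Omega).
$$
It follows that $\|\widehat{f_\ell d\mu}\|_{L^p(\RR)}\geq2^{-\ell-1}|\Omega|^{1/p}$, which gives the stated bound.
\end{proof}

\end{document}
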